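\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\begin{document}

\title[Fefferman--Stein inequalities on acylindrically hyperbolic groups]{Fefferman--Stein inequalities for the Hardy--Littlewood maximal function on acylindrically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a finitely generated acylindrically hyperbolic group, such as the mapping class group of a closed hyperbolic surface or $\mathrm{Out}(F_n)$, with an arbitrary word metric. We prove that the centered Hardy--Littlewood maximal function on $\Gamma$ is of weak type $(1,1)$ and, more generally, that
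\[
w(\{Mf>\lambda\})\le \frac{Cs}{s-1}\,\frac1\lambda\sum_{\Gamma}|f|\,M(w^s)^{1/s},\qquad s>1,
\]
for every weight $w$. On each of these groups the corresponding estimate with $s=1$ is false. We also obtain vector valued extensions, and the same inequality on the universal cover of any closed Riemannian manifold with acylindrically hyperbolic fundamental group, with no assumption on the curvature. The main step is a sharp estimate of Kunze--Stein type: for $q$ close to $1$, convolution with the indicator of a ball $B$ has norm comparable to $|B|^{1/q}$ on $\ell^q(\Gamma)$.
\end{abstract}

\maketitle

\section{Introduction and main results}

On a metric measure space $(X,d,\mu)$, the centered Hardy--Littlewood maximal function is
\[
Mf(x)=\sup_{r>0}\frac1{\mu(B(x,r))}\int_{B(x,r)}|f|\,d\mu .
\]
In Euclidean space it is of weak type $(1,1)$, and Fefferman and Stein \cite{FS} strengthened this to
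\begin{equation}\label{eq:FS}
w(\{Mf>\lambda\})\lesssim\frac1\lambda\int|f|\,Mw
\end{equation}
for every weight $w\ge0$. Both facts come from a covering lemma, and that argument breaks down when balls grow exponentially.

The weak type $(1,1)$ does survive on some spaces of exponential growth. Str\"omberg \cite{St} proved it on symmetric spaces of noncompact type. On regular trees there are proofs by Rochberg and Taibleson \cite{RT}, by Cowling, Meda and Setti \cite{CMS}, and by Naor and Tao \cite{NT}. Building on the last of these, Ombrosi, Rivera-R\'ios and Safe found a substitute for \eqref{eq:FS}. We write $M_sw=M(w^s)^{1/s}$ and $s'=s/(s-1)$.

\begin{known}[\cite{ORS}]\label{thm:A}
On the infinite rooted $k$-ary tree, $k\ge2$, inequality \eqref{eq:FS} is false. It becomes true if $Mw$ is replaced by $M_sw$ with $s>1$.
\end{known}

This started a theory of weights on trees \cite{OR}, real hyperbolic spaces \cite{AO} and harmonic $NA$ groups \cite{GRS}. For recent work on Muckenhoupt classes in the first two settings see \cite{YYZ,Ra}. All these spaces are models of negative curvature with explicit geometry, and one would like to know how much of that geometry is needed. There are abstract criteria in \cite{ST} and in the appendix of \cite{ORS}, but their hypotheses are hard to verify. Fujiwara and Nevo \cite{FN} pose the unweighted problem in a setting that includes finitely generated groups and universal covers of closed manifolds. For word metrics they prove the following.

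\begin{known}[\cite{FN}]\label{thm:B}
On a nonelementary hyperbolic group with a word metric, $M$ is of weak type $(1,1)$.
\end{known}

For right-angled Artin groups, Coxeter groups and braid groups, with suitable generating sets, they obtain weak type $L(\log L)^c$ estimates. Some hypothesis on the group is needed, since Fujiwara \cite{Fu} has given solvable counterexamples.

In this paper we prove the endpoint estimate, with weights, for every finitely generated acylindrically hyperbolic group and every finite generating set. An isometric action of $\Gamma$ on a space $(Z,D)$ is \emph{acylindrical} if for each $c$ there are $R$ and $N$ such that, whenever $D(x,y)\ge R$, at most $N$ elements of $\Gamma$ move both $x$ and $y$ by at most $c$. A group is \emph{acylindrically hyperbolic} if it is not virtually cyclic and acts acylindrically, with unbounded orbits, on a Gromov hyperbolic geodesic space. The class contains (see \cite{Os}):
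\begin{itemize}
\item the nonelementary hyperbolic and relatively hyperbolic groups;
\item the mapping class groups of closed hyperbolic surfaces;
\item $\mathrm{Out}(F_n)$ for $n\ge2$;
\item the noncyclic, directly indecomposable right-angled Artin groups.
\end{itemize}
The Cayley graph of such a group may contain flats, and the group may have amenable subgroups of exponential growth.

In Theorems \ref{thm:main}--\ref{thm:fail}, $\Gamma$ is a finitely generated acylindrically hyperbolic group, with counting measure and the word metric of an arbitrary finite symmetric generating set. Constants may depend on the group and on the generating set.

\begin{thm}\label{thm:main}
There is a constant $C$ such that for all $s>1$, all weights $w$, all $f$ and all $\lambda>0$,
\[
w(\{x\in\Gamma: Mf(x)>\lambda\})\le\frac{Cs'}{\lambda}\sum_{x\in\Gamma}|f(x)|\,M_sw(x).
\]
In particular, $M$ is of weak type $(1,1)$.
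\end{thm}

To our knowledge, the case $w=1$ is already new for mapping class groups and for $\mathrm{Out}(F_n)$, $n\ge3$.

Let $B_n$ be the closed ball of radius $n$ about the identity, and put
\[
T_nf(x)=\sum_{g\in B_n}f(xg),\qquad A_n=|B_n|^{-1}T_n,\qquad\text{so that }Mf=\sup_{n\ge0}A_n|f|.
\]
The arguments in \cite{NT,FN} start from the bound $\langle T_n\chi_E,\chi_F\rangle\lesssim(|B_n||E||F|)^{1/2}$, or from a version with a polynomial loss in $n$. In our setting this bound can fail by an exponential factor (Section \ref{sec:range}). It is replaced by the following theorem, which is the core of the paper.

\begin{thm}\label{thm:KS}
There are $q_0>1$ and $C$ such that for $1\le q\le q_0$ and all $n\ge0$,
\[
|B_n|^{1/q}\le\|T_n\|_{\ell^q(\Gamma)\to\ell^q(\Gamma)}\le C|B_n|^{1/q}.
\]
\end{thm}

The lower bound comes from a point mass. The upper bound is a radial form of the Kunze--Stein phenomenon \cite{KS}; for hyperbolic groups see Nica \cite{Ni}. By H\"older's inequality, it implies that balls expand at the largest possible rate: $|EB_n|\gtrsim|E||B_n|$ for all finite $E\subset\Gamma$ and all $n$.

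The negative half of Theorem \ref{thm:A} also holds throughout the class.

\begin{thm}\label{thm:fail}
Inequality \eqref{eq:FS} fails on $\Gamma$.
\end{thm}

Theorem \ref{thm:main} has an immediate one weight consequence.

\begin{cor}\label{cor:A1}
If $M_sw\lesssim w$ for some $s>1$, then $M$ maps $\ell^1(w)$ into $\ell^{1,\infty}(w)$.
\end{cor}

The proof is not limited to Cayley graphs. The next result covers, in particular, the universal cover of every closed Riemannian manifold with acylindrically hyperbolic fundamental group.

\begin{thm}\label{thm:manifold}
Let $X$ be a complete connected Riemannian manifold with its volume measure $\mu$, or a connected locally finite graph with counting measure $\mu$. Suppose that an acylindrically hyperbolic group acts on $X$ by isometries, properly and cocompactly. Then there is $C$ such that for all $s>1$ and all weights $w$,
\[
w(\{x\in X:Mf(x)>\lambda\})\le\frac{Cs'}\lambda\int_X|f|\,M_sw\,d\mu .
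\]
\end{thm}

The difficulty is that the hyperbolic space on which $\Gamma$ acts is usually not locally compact, and geodesics of the word metric may backtrack in it. We let $\Gamma$ act on a quasi-tree, using a theorem of Balasubramanya \cite{Ba}, and show by counting that long backtracking is exponentially rare. The pairs of points for which it occurs make a small contribution to $T_n$ in $\ell^1$. For the remaining pairs, acylindricity gives a second moment bound.

Section \ref{sec:KS} contains the proof of Theorem \ref{thm:KS}, and Section \ref{sec:main} that of Theorem \ref{thm:main}. In Section \ref{sec:ex} we give examples and prove Theorem \ref{thm:fail}. Vector valued inequalities appear in Section \ref{sec:vv}, and Theorem \ref{thm:manifold} is proved in the Appendix.

\section{Proof of Theorem \ref{thm:KS}}\label{sec:KS}

\subsection{Two lengths on the group}

We denote the identity of $\Gamma$ by $o$. With the Appendix in mind, we allow slightly more than word lengths. In this section and the next, $|\cdot|:\Gamma\to[0,\infty)$ is symmetric and subadditive, $|o|=0$, and the balls $B_r=\{g:|g|\le r\}$ are finite. We also assume that there is an integer $\kappa\ge0$ with the following property. Each $g$ has a sequence $(g_t)_{t=0,1,\dots}$, with $g_0=o$ and $g_t=g$ for $t\ge\max(1,|g|)$, such that
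\begin{equation}\label{eq:guide}
\begin{gathered}
|g_t^{-1}g_{t'}|\le|t-t'|+\kappa,\qquad |g_t^{-1}g|\le(|g|-t)_++\kappa,\\
|g_t|+|g_t^{-1}g|\le|g|+\kappa .
\end{gathered}
\end{equation}
We fix one such sequence for each $g$. For a word length, take $\kappa=0$ and the prefixes of a shortest word. The operators $T_n$, $A_n$ and $M$ are defined by the same formulas as before.

By \eqref{eq:guide}, $B_{n+m}\subset B_{n+\kappa}B_{m+\kappa}$, and $B_{n+\kappa}\subset B_nB_{3\kappa}$ for $n\ge\kappa$. Thus $|B_{n+m}|\lesssim|B_n||B_m|$. By Fekete's lemma the limit $h=\lim_n n^{-1}\log|B_n|$ exists, and
\begin{equation}\label{eq:lower}
|B_n|\gtrsim e^{hn}.
\end{equation}
Since $\Gamma$ contains a nonabelian free group, $h>0$. We put
\[
\nu(g)=e^{-h|g|},\qquad \nu(E)=\sum_{g\in E}\nu(g).
\]

We use two facts from geometric group theory.
\begin{itemize}
\item By \cite{Ba}, $\Gamma$ has a generating set, possibly infinite, whose Cayley graph $Z$ is unbounded and quasi-isometric to a tree, and on which $\Gamma$ acts acylindrically.
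\item By \cite[Theorem 1.1]{Os}, $\Gamma$ then contains infinitely many loxodromic elements for this action, with pairwise disjoint pairs of fixed points in $\partial Z$.
\end{itemize}
Let $D$ be the metric of $Z$ and write $\|g\|=D(o,g)$. For the rest of this section, geodesics and the Gromov products
\[
(x|y)_z=\tfrac12\big(D(x,z)+D(y,z)-D(x,y)\big)
\]
refer to $D$. The product is $1$-Lipschitz in each variable, and $(x|y)_z+(x|z)_y=D(y,z)$. Since $Z$ is hyperbolic, there is $\delta$ such that
\begin{equation}\label{eq:hyp}
(x|z)_v\ge\min\{(x|y)_v,(y|z)_v\}-\delta .
\end{equation}
Since $Z$ is a quasi-tree, it has the bottleneck property (see \cite{Ma}): there is an integer $\Delta_0$ such that every path from $x$ to $y$ passes within $\Delta_0$ of every vertex of every geodesic from $x$ to $y$.

Let $\Lambda\ge1$ be the maximum of $\|\cdot\|$ on the finite set $B_{\kappa+1}$. Then $D(g_t,g_{t+1})\le\Lambda$, and so
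\begin{equation}\label{eq:lip}
\|g\|\le\Lambda(|g|+1).
\end{equation}
We set $\Delta=\Delta_0+\Lambda$ and
\[
V(z)=\{g\in\Gamma:D(g,z)\le\Delta\},\qquad I_c(u,v)=\{x\in\Gamma:(u|v)_x\le c\}.
\]
Both sets may be infinite. If $x,x'\in I_c(u,v)$, then $(x|v)_u\ge D(u,x)-c$, and likewise for $x'$. Bounding $(x|x')_u$ from below by \eqref{eq:hyp} gives
\begin{equation}\label{eq:thin}
D(x,x')\le|D(u,x)-D(u,x')|+2c+2\delta .
\end{equation}

The first lemma says that a long segment can be placed along a geodesic, at a given position, in only boundedly many ways.

\begin{lem}\label{lem:count}
For every $c\ge0$ there are positive integers $R(c)$ and $N(c)$ such that, for all $u,v,a\in\Gamma$ with $\|a\|\ge R(c)$ and all $j$,
\[
\#\{x\in\Gamma:\ x,\,xa\in I_c(u,v),\ D(u,x)=j\}\le N(c).
\]
\end{lem}

\begin{proof}
For $x$ in this set, \eqref{eq:thin} gives $\|a\|-2c-2\delta\le|D(u,xa)-j|\le\|a\|$. Divide the set into two classes according to whether $D(u,xa)\ge j$. If $x,x'$ are in the same class, then by \eqref{eq:thin} both $D(x,x')$ and $D(xa,x'a)$ are at most $4c+4\delta$. So $x'x^{-1}$ moves $x$ and $xa$ by at most $4c+4\delta$. Fix $x$ and apply acylindricity.
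\end{proof}

Next we glue two elements without cancellation. The use of a short connecting word for this purpose is standard; see \cite{AL,Ya,FSe}.

\begin{lem}\label{lem:glue}
There are constants $C_1,c_1,N_1$ and a map $(g,u)\mapsto g\diamond u$ from $\Gamma\times\Gamma$ to $\Gamma$ such that
\[
|g\diamond u|\le|g|+|u|+C_1,\qquad g\in I_{c_1}(o,g\diamond u),
\]
and, for all $x$ and $j$, at most $N_1$ pairs $(g,u)$ satisfy $g\diamond u=x$ and $\|g\|=j$.
\end{lem}

\begin{proof}
Take loxodromic elements $b_1,b_2,b_3$ with six distinct fixed points. There is $c_0$ such that $(b_i^n|b_l^n)_o\le c_0$ for $i\ne l$ and all $n\in\mathbb Z$. Put $c=c_0+\delta$ and $c_1=c+\delta$. Let $a_i=b_i^n$, with $n$ so large that $\|a_i\|>\max\{2c+\delta,R(c_1)\}$ for each $i$.

Fix $g$ and $u$. By \eqref{eq:hyp}, at most one $i$ has $(g^{-1}|a_i)_o>c$, and at most one has $(a_i^{-1}|u)_o>c$. Choose $a\in\{a_1,a_2,a_3\}$ for which neither inequality holds, and put $x=g\diamond u=gau$. The length bound holds with $C_1=\max_i|a_i|$.

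We have $(o|ga)_g\le c$ and $(g|x)_{ga}\le c$. The second inequality gives $(ga|x)_g\ge\|a\|-c>c+\delta$. The first one and \eqref{eq:hyp} then force $(o|x)_g\le c_1$. By symmetry $(o|x)_{ga}\le c_1$. So $g,ga\in I_{c_1}(o,x)$. Since $x$, $g$ and $a$ determine $u$, Lemma \ref{lem:count} gives the last claim with $N_1=3N(c_1)$.
\end{proof}

The bottleneck property lets us cut an element at a prescribed place. For each $z$ fix a geodesic from $o$ to $z$, and let $z(k)$ be its vertex at distance $k$ from $o$.

\begin{lem}\label{lem:cut}
Let $k\ge0$ be an integer and suppose that $(g|z)_o\ge k+\Delta$. Then $g=g'g''$ with $g'\in V(z(k))$ and $|g'|+|g''|\le|g|+\kappa$. In particular, $\nu(g)\le e^{h\kappa}\nu(g')\nu(g'')$.
\end{lem}

\begin{proof}
Join consecutive points $g_t$ by geodesics, and then join $g$ to $z$ by a geodesic. The resulting path passes within $\Delta_0$ of $z(k)$. This cannot happen on the last piece, all of whose points are at distance at least $(g|z)_o>k+\Delta_0$ from $o$. Hence $D(g_t,z(k))\le\Delta$ for some $t$. Take $g'=g_t$.
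\end{proof}

\subsection{Counting elements of a ball}

We now describe how a typical element of $B_n$ sits in $Z$. Purely exponential growth, which appears in Lemma \ref{lem:growth}, is due to Coornaert \cite{Co} for hyperbolic groups and to Yang \cite{Ya} in the presence of a strongly contracting element. Genericity for arbitrary word metrics on acylindrically hyperbolic groups has been studied by Choi \cite{Ch}. We prove all that we need, starting with an analogue of Kraft's inequality from coding theory.

\begin{lem}\label{lem:kraft}
Let $E,F\subset\Gamma$. If the map $(b,g,u)\mapsto b(g\diamond u)$ is at most $K$-to-one on $E\times F\times\Gamma$, then $\nu(E)\nu(F)\lesssim K$.
\end{lem}

\begin{proof}
For $\sigma>h$ the series $P(\sigma)=\sum_{u\in\Gamma}e^{-\sigma|u|}$ converges, and
\[
\sum_{b\in E}e^{-\sigma|b|}\sum_{g\in F}e^{-\sigma|g|}\,P(\sigma)
\le e^{\sigma C_1}\sum_{b,g,u}e^{-\sigma|b(g\diamond u)|}\le e^{\sigma C_1}KP(\sigma).
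\]
Cancel $P(\sigma)$ and let $\sigma\downarrow h$.
\end{proof}

\begin{lem}\label{lem:growth}
We have $\nu(\{g:\|g\|=j\})\lesssim1$ for all $j$, and $|B_r|\simeq e^{hr}$ for all $r\ge0$.
\end{lem}

\begin{proof}
The first claim follows from Lemmas \ref{lem:glue} and \ref{lem:kraft} with $E=\{o\}$. Put $u_k=e^{-hk}|B_k|$. By the first claim and \eqref{eq:lip},
\[
\sum_{k=0}^nu_k\lesssim\nu(B_n)\lesssim n+1 .
\]
So there is a constant $C$ such that $u_k\le C$ for more than half of the integers $k\in[0,n]$. For some $k$ we then have both $u_k\le C$ and $u_{n-k}\le C$, and $u_n\lesssim u_ku_{n-k}\le C^2$. The lower bound is \eqref{eq:lower}.
\end{proof}

\begin{lem}\label{lem:rho}
Let $\rho(k)=\sup\{\nu(V(z)):\|z\|\ge k\}$. There is $\gamma>0$ such that $\rho(k)\lesssim e^{-4\gamma k}$.
\end{lem}

\begin{proof}
The function $\rho$ is nonincreasing, and it is finite by Lemma \ref{lem:growth}.

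\emph{Step 1: $\rho(k)\to0$.} Fix an integer $L\ge2$ and let $\|z\|$ be large in terms of $L$. Put
\[
O=\{g\diamond u:g\in V(z),\ u\in\Gamma\},\qquad c_2=c_1+\Delta,\qquad c_3=c_2+2\delta .
\]
Then $z\in I_{c_2}(o,x)$ for every $x\in O$. We claim that
\begin{equation}\label{eq:stab}
\#\{b\in B_{2n}:\ bO\cap O\ne\emptyset\}\lesssim n+1,\qquad 0\le n\le L,
\end{equation}
with a constant independent of $L$ and $z$.

Let $\ell=\Lambda(2L+1)$ and fix an integer $m>\ell+c_2+\delta$. Put $p=z(m)$ and $p'=z(m+R(c_3))$. Suppose that $x=bx'$ with $x,x'\in O$ and $b\in B_{2n}$, so that $\|b\|\le\ell$. Since $p$ and $p'$ lie on a geodesic from $o$ to $z$, they belong to $I_{c_2}(o,x')$. Thus $(b|x)_v\le c_2$ for $v\in\{bp,bp'\}$. As $(b|o)_v\ge m-\ell>c_2+\delta$, \eqref{eq:hyp} gives $(o|x)_v\le c_2+\delta$. Moreover, if $\|z\|$ is large enough,
\[
(z|x)_v\ge(z|x)_o-\|v\|\ge\|z\|-c_2-(\ell+m+R(c_3))>c_3 .
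\]
Another application of \eqref{eq:hyp} gives $(o|z)_v\le c_3$. Hence $bp,bp'\in I_{c_3}(o,z)$. By \eqref{eq:lip}, $\|bp\|$ takes $O(n+1)$ values. Lemma \ref{lem:count}, with $a=p^{-1}p'$, now proves \eqref{eq:stab}.

Go through $B_L$ in order of increasing length, and select $b$ if $bO$ is disjoint from $b'O$ for all previously selected $b'$. Let $E$ be the set of selected elements. For $n\le L$ and $b\in B_n$, the set $bO$ meets $b'O$ for some $b'\in E\cap B_n$. By \eqref{eq:stab}, $|E\cap B_n|\gtrsim|B_n|/(n+1)$. Therefore
\[
\nu(E)\gtrsim\sum_{n=0}^Le^{-hn}|E\cap B_n|\gtrsim\sum_{n=0}^L\frac1{n+1}\ge\log L .
\]
The sets $bO$, $b\in E$, are disjoint, and $\|\cdot\|$ takes at most $2\Delta+1$ values on $V(z)$. So Lemma \ref{lem:kraft} applies with $F=V(z)$ and $K=(2\Delta+1)N_1$. It gives $\nu(V(z))\lesssim1/\log L$, which proves Step 1.

\emph{Step 2: exponential decay.} Let $k,l\ge0$ be integers, $\|z\|\ge k+l+2\Delta$ and $g\in V(z)$. Then $(g|z)_o\ge\|z\|-\Delta\ge k+\Delta$. Write $g=g'g''$ as in Lemma \ref{lem:cut}. We have $g'\in V(z(k))$, $g''\in V(g'^{-1}z)$ and $\|g'^{-1}z\|\ge l$. Summing over $g''$ and then over $g'$ gives
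\[
\rho(k+l+2\Delta)\le e^{h\kappa}\rho(k)\rho(l).
\]
By Step 1 we can fix $k$ with $e^{h\kappa}\rho(k)\le1/2$. Iteration finishes the proof.
\end{proof}

\begin{prop}\label{prop:typical}
There are $\alpha,\varepsilon>0$ such that for all $n\ge0$, $z\in\Gamma$ and $k\ge0$,
\begin{align}
\#\{g\in B_n:(g|z)_o\ge k\}&\lesssim e^{-4\gamma k}e^{hn},\label{eq:shadow}\\
\#\{g\in B_n:\|g\|\le\alpha n\}&\lesssim e^{-\varepsilon n}e^{hn}.\label{eq:progress}
\end{align}
One can take $\varepsilon=\alpha\gamma$.
\end{prop}

\begin{proof}
In \eqref{eq:shadow} we may assume that $k$ is an integer and $k\ge\Delta$. If the set is nonempty, Lemmas \ref{lem:cut} and \ref{lem:growth} bound its cardinality by a constant times
\[
\sum_{g'\in V(z(k-\Delta))}e^{h(n-|g'|)}\le\rho(k-\Delta)e^{hn}.
\]
Now apply Lemma \ref{lem:rho}.

For \eqref{eq:progress}, put $\varphi(x)=e^{-\gamma\|x\|}$. We first show that
\begin{equation}\label{eq:super}
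\sum_{g\in\Gamma}\nu(g)\varphi(xg)\lesssim\varphi(x),\qquad x\in\Gamma .
\end{equation}
With $z=x^{-1}$ we have $\varphi(xg)=\varphi(x)\varphi(g)e^{2\gamma(g|z)_o}$. By Lemma \ref{lem:growth}, $\sum_g\nu(g)\varphi(g)<\infty$. This handles the terms with $(g|z)_o<\Delta$. If $k+\Delta\le(g|z)_o<k+\Delta+1$ for an integer $k\ge0$, write $g=g'g''$ as in Lemma \ref{lem:cut}. Then $\|g\|\ge\|g''\|-k-\Delta$. So these terms contribute at most a constant times
\[
\varphi(x)\,e^{3\gamma k}\rho(k)\sum_{g''}\nu(g'')\varphi(g'')\lesssim e^{-\gamma k}\varphi(x).
\]
Summing over $k$ proves \eqref{eq:super}.

We now pass from summability to exponential decay, as in Datko's theorem on semigroups \cite{Da}. By \eqref{eq:guide}, $t-\kappa\le|g_t|\le t+\kappa$ for $t\le|g|$. So there are $\gtrsim1+|g|$ distinct points $g_t$, and
\[
\sum_{u\in\Gamma}\nu(u)\nu(u^{-1}g)\gtrsim(1+|g|)\nu(g).
\]
Using \eqref{eq:super} twice, we get $\sum_g(1+|g|)\nu(g)\varphi(xg)\lesssim\varphi(x)$. For $g\in B_{L+\kappa}$ we have $(1+|g|)\nu(g)\gtrsim Le^{-hL}$. Hence we can fix an integer $L$ such that
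\[
\sum_{g\in B_{L+\kappa}}\varphi(xg)\le\tfrac12e^{hL}\varphi(x)\qquad\text{for all }x .
\]
By \eqref{eq:guide}, every element of $B_{mL}$, $m\ge1$, is a product of $m$ elements of $B_{L+\kappa}$. Thus $\sum_{B_{mL}}\varphi\le2^{-m}e^{hmL}$. It follows that $\sum_{B_n}\varphi\lesssim e^{(h-2\varepsilon)n}$ for some $\varepsilon>0$. Chebyshev's inequality gives \eqref{eq:progress} with $\alpha=\varepsilon/\gamma$.
\end{proof}

\subsection{The overlap of balls}

For a finite set $Y\subset\Gamma$, the value $T_n\chi_Y(z)$ is the number of $y\in Y$ with $z\in yB_n$.

\begin{lem}\label{lem:split}
There is $t_0$ such that, for all integers $t_0\le t\le n$ and all finite $Y$, we can write $T_n\chi_Y=F_1+F_2$ with $F_1,F_2\ge0$ and
\[
\|F_1\|_1\lesssim e^{-\varepsilon t}e^{hn}|Y|,\qquad\|F_2\|_2^2\lesssim e^{3ht}e^{hn}|Y| .
\]
\end{lem}

\begin{proof}
For $g\in B_n$ write $g=g'g''$ with $g'=g_t\in B_{t+\kappa}$ and $g''\in B_{n-t+\kappa}$. Call the pair $(y,z)$, where $z=yg$, \emph{good} if
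\begin{equation}\label{eq:good}
\|g'\|\ge\alpha t,\qquad(y^{-1}|g')_o\le\frac{\alpha t}4,\qquad(g'^{-1}|g'')_o\le\frac{\alpha t}4 .
\end{equation}
Let $F_2(z)$ be the number of $y\in Y$ for which $(y,z)$ is good, and let $F_1=T_n\chi_Y-F_2$.

Fix $y$. By Proposition \ref{prop:typical}, one of the first two conditions fails for $\lesssim e^{-\varepsilon t}e^{ht}$ elements $g'$. For each $g'$, the third fails for $\lesssim e^{-\varepsilon t}e^{h(n-t)}$ elements $g''$. This proves the bound for $F_1$.

To estimate $F_2$ we attach to each good pair a segment that lies between $o$ and $z$. Let $R=R(3\delta)$, and choose $t_0$ with $\alpha t_0/4>R+2\delta$. For a good pair, let $p$ and $p'$ be the vertices at distances $\lfloor\alpha t/2\rfloor$ and $\lfloor\alpha t/2\rfloor+R$ from $o$ on the fixed geodesic from $o$ to $g'$. They depend only on $g'$. Put $v=yp$ and $v'=yp'$. We claim that
\begin{equation}\label{eq:between}
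v,v'\in I_{2\delta}(o,z).
\end{equation}
Let $x\in\{v,v'\}$ and $y_1=yg'$. Since $x$ lies on a geodesic from $y$ to $y_1$, \eqref{eq:good} gives
\begin{align*}
(y|o)_x&\ge D(y,x)-(o|y_1)_y\ge\alpha t/4-1>2\delta,\\
(z|y_1)_x&\ge D(x,y_1)-(y|z)_{y_1}\ge\alpha t/4-R>2\delta .
\end{align*}
On the other hand, by \eqref{eq:hyp},
\[
0=(y|y_1)_x\ge\min\{(y|o)_x,(o|z)_x,(z|y_1)_x\}-2\delta .
\]
Hence $(o|z)_x\le2\delta$, which is \eqref{eq:between}.

Now $\|F_2\|_2^2$ is the number of triples $(y,\tilde y,z)$ with $y,\tilde y\in Y$ for which $(y,z)$ and $(\tilde y,z)$ are good. We mark with a tilde the objects attached to the second pair. At the cost of a factor $2$, we count only the triples with
\[
k:=\|v\|-\|\tilde v\|\ge0 .
\]
Fix $y$, $g'$ and $\tilde g'$. There are $\lesssim e^{2ht}|Y|$ choices, and they determine $v$, $\tilde p$ and $a=\tilde p^{-1}\tilde p'$. Note that $\|a\|=R$, that $\tilde v'=\tilde va$, and that $\tilde v$ determines $\tilde y$. For each $k$ we count the possible pairs $(\tilde y,z)$.

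Suppose that $k\le R$. There are at most $|B_n|$ choices of $z$. For each of them, \eqref{eq:between} and Lemma \ref{lem:count} leave at most $N(3\delta)$ choices of $\tilde v$.

Suppose that $k>R$, and let $x\in\{\tilde v,\tilde v'\}$. Then $\|x\|\le\|v\|$. By \eqref{eq:between} and \eqref{eq:thin}, $D(x,v)\le\|v\|-\|x\|+6\delta$. In other words,
\[
\tilde v,\ \tilde va\in I_{3\delta}(o,v).
\]
This condition does not involve $z$. By Lemma \ref{lem:count} there are at most $N(3\delta)$ choices of $\tilde v$, and hence of $\tilde y$. For each of them $z\in\tilde yB_n$ and
\[
(v|z)_{\tilde y}\ge(v|z)_o-\|\tilde y\|\ge\big(\|v\|-2\delta\big)-\big(\|\tilde v\|+\alpha t/2\big)=k-2\delta-\alpha t/2 .
\]
By \eqref{eq:shadow}, applied to $\tilde y^{-1}z$, there are $\lesssim e^{hn}\min\{1,e^{-4\gamma(k-\alpha t/2)}\}$ choices of $z$.

Summing over $k$, we find $\lesssim te^{hn}$ pairs $(\tilde y,z)$. Thus $\|F_2\|_2^2\lesssim te^{2ht}e^{hn}|Y|$, which is enough.
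\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KS}]
Let $\eta=\min\{1/4,\varepsilon/(4h)\}$. We claim that
\begin{equation}\label{eq:tail}
|\{T_n\chi_Y\ge K\}|\lesssim K^{-1-\eta}e^{hn}|Y|,\qquad K\ge1 .
\end{equation}
For bounded $K$ this follows from $\|T_n\chi_Y\|_1=|B_n||Y|$. For $K>|B_n|$ the set is empty. In the remaining range, $t=\lfloor(\log K)/(4h)\rfloor$ satisfies $t_0\le t\le n$. Lemma \ref{lem:split} and Chebyshev's inequality then give
\[
|\{T_n\chi_Y\ge K\}|\lesssim\big(K^{-1}e^{-\varepsilon t}+K^{-2}e^{3ht}\big)e^{hn}|Y|,
\]
and \eqref{eq:tail} follows.

Since $T_n\chi_Y$ takes integer values, \eqref{eq:tail} implies $\|T_n\chi_Y\|_{q_1}^{q_1}\lesssim|B_n||Y|$ for $q_1=1+\eta/2$. Give the target space the counting measure divided by $|B_n|$. Then $T_n$ is of strong type $(1,1)$ and of restricted type $(q_1,q_1)$, uniformly in $n$. By the restricted type form of the Marcinkiewicz theorem \cite[Chapter V, \S3]{SW}, it is of strong type $(q_0,q_0)$, uniformly in $n$, for any fixed $q_0\in(1,q_1)$. The Riesz--Thorin theorem covers $1\le q\le q_0$.
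\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first put a weight into Theorem \ref{thm:KS} without changing the power of $|B_n|$. The resulting lemma plays the role of \cite[Lemma 2.2]{ORS}.

\begin{lem}\label{lem:weighted}
Let $1<q\le q_0$, $s>1$ and $p=1+(q-1)/s'$. For all $f,w\ge0$ and all $n$,
\[
\sum_\Gamma(A_nf)^pw\le C|B_n|^{1-p}\sum_\Gamma f^pM_sw,
\]
with $C$ independent of $q$ and $s$.
\end{lem}

\begin{proof}
Write $W=M_sw$. We may assume that $0<W<\infty$ on the support of $f$. On that support put
\[
F=f^pW^{1-s},\qquad H=(f^pW)^{1/q},
\]
and let $F=H=0$ elsewhere. Then $f^p=F^{1/s}H^{q/s'}$ and $p=1/s+q/s'$. By H\"older's inequality, $(T_nf)^p\le(T_nF)^{1/s}(T_nH)^{q/s'}$. A second application gives
\[
\sum(T_nf)^pw\le\Big(\sum(T_nF)\,w^s\Big)^{1/s}\Big(\sum(T_nH)^q\Big)^{1/s'} .
\]
The operator $T_n$ is symmetric and $T_n(w^s)\le|B_n|W^s$. So the first sum on the right is at most $|B_n|\sum f^pW$. By Theorem \ref{thm:KS}, the second is $\lesssim|B_n|\sum f^pW$. Divide by $|B_n|^p$.
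\end{proof}

Since $Mf\le(\sum_n(A_n|f|)^2)^{1/2}$, Theorem \ref{thm:main} is contained in the next proposition. As in \cite{NT,ORS}, we truncate $f$ at a height that depends on the radius.

\begin{prop}\label{prop:sum}
For $1<r<\infty$ there is $C_r$ such that for all $s>1$, $f,w\ge0$ and $\lambda>0$,
\[
w\Big(\Big\{\Big(\sum_{n\ge0}(A_nf)^r\Big)^{1/r}>\lambda\Big\}\Big)\le\frac{C_rs'}\lambda\sum_\Gamma fM_sw .
\]
\end{prop}

\begin{proof}
We may take $\lambda=1$. Let $q=\min\{q_0,r\}$ and $p=1+(q-1)/s'$, so that $p\le r$. Put
\[
f_n=f\chi_{\{f\le|B_n|\}},\qquad\Omega=\bigcup_{n\ge0}\ \bigcup_{y:\,f(y)>|B_n|}yB_n .
\]
Since $|B_n|\simeq e^{hn}$,
\[
w(\Omega)\le\sum_yMw(y)\sum_{n:\,|B_n|<f(y)}|B_n|\lesssim\sum_yf(y)M_sw(y).
\]
Outside $\Omega$ we have $A_nf=A_nf_n$ for all $n$. So the part of the level set outside $\Omega$ is contained in $\{\sum_n(A_nf_n)^p>1\}$. By Lemma \ref{lem:weighted}, its $w$-measure is at most
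\begin{align*}
\sum_n\sum_\Gamma(A_nf_n)^pw&\lesssim\sum_yf(y)^pM_sw(y)\sum_{n:\,|B_n|\ge f(y)}|B_n|^{1-p}\\
&\lesssim\frac1{p-1}\sum_yf(y)M_sw(y).
\end{align*}
Finally, $1/(p-1)=s'/(q-1)$.
\end{proof}

\section{Examples and the failure of the classical Fefferman--Stein estimate}\label{sec:ex}

In this section and the next, $|\cdot|$ is a word length.

\subsection{Exponential weights}

By Lemma \ref{lem:growth} and \eqref{eq:super}, the function $\varphi(x)=e^{-\gamma\|x\|}$ satisfies $M\varphi\lesssim\varphi$. Hence for $0<\beta<\gamma$ the weight $w(x)=e^{-\beta\|x\|}$ satisfies the hypothesis of Corollary \ref{cor:A1}, with $s=\gamma/\beta$. These weights correspond to the radial weights of \cite{ORS}.

\subsection{The exponent $q_0$ cannot be chosen uniformly}\label{sec:range}

Let $H$ be a finitely generated amenable group of exponential growth. Let $U$ be a finite symmetric generating set of $H$ containing the identity, and let $a=\lim_nn^{-1}\log|U^n|>0$. The free product $\Gamma=H*\langle\tau\rangle$ with an infinite cyclic group is acylindrically hyperbolic. Give it the generating set $U^m\cup\{\tau^{\pm1}\}$.

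By the normal form for free products, $\sum_{g\in\Gamma}e^{-\sigma|g|}$ converges if
\[
\Big(\sum_{n\ge1}|U^{mn}|e^{-\sigma n}\Big)\Big(2\sum_{n\ge1}e^{-\sigma n}\Big)<1 .
\]
Given $\eta>0$, this holds for $\sigma=(1+\eta)am$ when $m$ is large. Then $h\le(1+\eta)am$.

On the other hand, along a F\o lner sequence of sets $E\subset H$,
\[
\frac{\langle T_n\chi_E,\chi_E\rangle}{|E|}\longrightarrow|B_n\cap H|\ge e^{amn}\gtrsim|B_n|^{1/(1+\eta)} .
\]
So Theorem \ref{thm:KS} can hold only for $q\le1+\eta$. For $\eta<1$, this also shows that the square root estimate used in \cite{NT,FN} fails by an exponential factor.

\subsection{Proof of Theorem \ref{thm:fail}}

We adapt the example of \cite{ORS}, with Theorem \ref{thm:KS} in place of the explicit computations on the tree. Let $q=q_0$ and $S_j=\{g:|g|=j\}$. The sequence $|S_j|$ is submultiplicative with growth rate $h$, so $|S_j|\simeq e^{hj}$ by Fekete's lemma and Lemma \ref{lem:growth}. Theorem \ref{thm:KS} gives
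\begin{equation}\label{eq:sphere}
\|A_l\chi_{S_j}\|_q\lesssim e^{hj}e^{-h(l+j)/q'},\qquad l,j\ge0 .
\end{equation}
For an integer $m$ to be fixed and $n>m$, put
\[
w=\sum_{j=0}^ne^{-hj}\chi_{S_j},\qquad E=B_n\setminus B_{n-m},\qquad f=\chi_E .
\]
By symmetry, H\"older's inequality and \eqref{eq:sphere}, for $0\le j\le n$,
\[
\sum_{x\in S_j}A_{n-j}\chi_{B_{n-m}}(x)\le\|A_{n-j}\chi_{S_j}\|_q\,|B_{n-m}|^{1/q'}\le Ce^{-hm/q'}|S_j| .
\]
Fix $m$ with $Ce^{-hm/q'}\le1/4$. For $x\in S_j$ we have $xB_{n-j}\subset B_n$, and so $A_{n-j}f(x)=1-A_{n-j}\chi_{B_{n-m}}(x)$. Thus $Mf>1/2$ on at least half of $S_j$, and
\[
w(\{Mf>1/2\})\gtrsim n .
\]

The function $A_l\chi_{S_j}$ vanishes on $E$ unless $l+j>n-m$. Multiplying \eqref{eq:sphere} by $e^{-hj}$ and summing over such $j$ gives $\|\chi_EA_lw\|_q\lesssim e^{-h\max(l,n)/q'}$. Therefore
\[
\sum_\Gamma fMw\le|B_n|^{1/q'}\Big(\sum_{l\ge0}\|\chi_EA_lw\|_q^q\Big)^{1/q}\lesssim n^{1/q}.
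\]
Since $q>1$, inequality \eqref{eq:FS} fails as $n\to\infty$. \qed

\section{Vector valued extensions}\label{sec:vv}

On the tree, \cite{ORS} obtains unweighted $\ell^p(\ell^r)$ bounds for $1<r\le p<\infty$. Here we get the full range of exponents and the endpoint $p=1$, with weights.

\begin{thm}
Let $1<r,s<\infty$, let $w$ be a weight on $\Gamma$, and put $F=(\sum_j|f_j|^r)^{1/r}$. Then
\[
w\Big(\Big\{\Big(\sum_j(Mf_j)^r\Big)^{1/r}>\lambda\Big\}\Big)\le\frac{C_rs'}\lambda\sum_\Gamma FM_sw,
\]
and, for $1<p<\infty$,
\[
\sum_\Gamma\Big(\sum_j(Mf_j)^r\Big)^{p/r}w\le C_{p,s}\sum_\Gamma F^pM_sw .
\]
\end{thm}

\begin{proof}
By Minkowski's inequality,
\[
\sum_j(Mf_j)^r\le\sum_n\sum_j(A_n|f_j|)^r\le\sum_n(A_nF)^r .
\]
The first estimate now follows from Proposition \ref{prop:sum}.

For the second, choose $q\in(1,q_0]$ with $p_1=1+(q-1)/s'\le p$. Jensen's inequality gives $(A_nF)^p\le\big(A_n(F^{p/p_1})\big)^{p_1}$. So, by Lemma \ref{lem:weighted},
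\[
\|A_nF\|_{\ell^p(w)}\lesssim|B_n|^{(1-p_1)/p}\|F\|_{\ell^p(M_sw)} .
\]
These bounds are summable in $n$, and $(\sum_n(A_nF)^r)^{1/r}\le\sum_nA_nF$.
\end{proof}

\appendix

\section{Manifolds and graphs with a cocompact action}

\begin{proof}[Proof of Theorem \ref{thm:manifold}]
Let $\Gamma$ be the acting group. Fix $x_0\in X$ and an integer $a\ge1$ such that the closed balls $Q_g=B(gx_0,a)$, $g\in\Gamma$, cover $X$. These balls have equal measure, and they have bounded overlap because the action is proper.

Put $|g|=d(x_0,gx_0)$. Given $g$, let $\xi$ be a unit speed minimizing geodesic from $x_0$ to $gx_0$, extended as a constant after time $|g|$. Choose $g_t$ with $d(g_tx_0,\xi(t))\le a$, taking $g_0=o$ and $g_t=g$ for $t\ge\max(1,|g|)$. Then \eqref{eq:guide} holds with $\kappa=2a$. So Sections \ref{sec:KS} and \ref{sec:main} apply to this length. We write $M_\Gamma$ for its maximal operator on $\Gamma$.

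Let $M'$ and $M''$ be the maximal operators on $X$ over the radii $r<2a$ and $r\ge2a$, respectively. By cocompactness, $\mu$ is doubling on balls of bounded radius, so the classical argument applies to $M'$. Namely, cover $\{M'f>\lambda\}$ by balls $B(x_i,5r_i)$, where the balls $B(x_i,r_i)$ are disjoint and the mean of $|f|$ on each of them exceeds $\lambda$. For $y\in B(x_i,r_i)$ we have $w(B(x_i,5r_i))\lesssim\mu(B(x_i,r_i))Mw(y)$. Summing over $i$ gives
\[
w(\{M'f>\lambda\})\lesssim\frac1\lambda\int_X|f|Mw\,d\mu\le\frac1\lambda\int_X|f|M_sw\,d\mu .
\]

For $x\in Q_g$ and $r\ge2a$ we have
\[
\bigcup_{|u|\le r-2a}Q_{gu}\subset B(x,r)\subset\bigcup_{|u|\le r+2a}Q_{gu}.
\]
Hence $\mu(B(x,r))\simeq e^{hr}$ by Lemma \ref{lem:growth}. Put $F(g)=\int_{Q_g}|f|\,d\mu$ and $v(g)=w(Q_g)$. The inclusions above and Jensen's inequality give
\[
M''f(x)\le CM_\Gamma F(g),\qquad M_\Gamma(v^s)(g)^{1/s}\le CM_sw(x),\qquad x\in Q_g,
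\]
with $C$ independent of $s$. By Proposition \ref{prop:sum} and bounded overlap,
\begin{align*}
w(\{M''f>\lambda\})&\le v(\{M_\Gamma F>\lambda/C\})\\
&\lesssim\frac{s'}\lambda\sum_gF(g)\,M_\Gamma(v^s)(g)^{1/s}\lesssim\frac{s'}\lambda\int_X|f|M_sw\,d\mu .
\end{align*}
Since $Mf=\max\{M'f,M''f\}$, the proof is complete.
\end{proof}

\end{document}
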